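\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\ol}{\overline}

\title[Membership in nearly linear time]{The membership problem for $3$-manifold groups is solvable in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that membership in any given finitely generated subgroup of a 3-manifold group can be decided in time $O(n\log^2 n)$, by one algorithm for all groups and subgroups. If the generators of the subgroup count towards the length of the input, then the problem is coNP-hard in every non-geometric graph manifold group.
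\end{abstract}

\maketitle

\section{Introduction}

Ever since Dehn, the fundamental groups of low-dimensional manifolds have been a testing ground for decision problems. We will be concerned with three such problems for a finitely presented group $\pi=\langle A\mid R\rangle$:
\begin{enumerate}
\item the Word Problem: is a given word $z$ trivial in $\pi$?
\item the Membership Problem for a fixed subgroup $H=\langle w_1,\dots,w_k\rangle$: does a given word $z$ lie in $H$?
\item the uniform Membership Problem, in which $w_1,\dots,w_k$ vary along with $z$.
\end{enumerate}

Friedl and Wilton \cite{FW16} gave a single algorithm which solves all three problems in all 3-manifold groups. It relies on open-ended searches through finite quotients and comes with no estimate of the running time. For the Word Problem, Sisto and Zbinden \cite{SZ24} have since obtained the bound $O(n\log^3n)$. For the Membership Problem we are not aware of any earlier polynomial bound which covers all finitely generated subgroups. Our main result is the following strengthening of the theorem of Friedl and Wilton.

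\begin{theorem}\label{mainthm}
There is an algorithm with the following property. Given a finite presentation $\pi=\langle A\mid R\rangle$ of a 3-manifold group, words $w_1,\dots,w_k$ and a word $z$ of length $n$, it decides whether $z\in\langle w_1,\dots,w_k\rangle$ in at most
\[ C\,n\log^2n \]
steps. The constant $C$ depends on the presentation and on $w_1,\dots,w_k$, but not on $z$.
\end{theorem}

For the trivial subgroup this removes a factor $\log n$ from the general bound of \cite{SZ24}. One would like to go further and have a running time which, for each fixed $\pi$, is also polynomial in the lengths of $w_1,\dots,w_k$. Our second theorem shows that this is impossible unless $\mathrm{P}=\mathrm{NP}$. We write
\[ A(P_4)=\langle a,b,c,d\mid [a,b],[b,c],[c,d]\rangle. \]
This is the group of the link formed by a chain of four circles. By Niblo--Wise \cite{NW01} it embeds in the fundamental group of every irreducible graph manifold which is neither Seifert fibred nor a Sol manifold.

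\begin{theorem}\label{thm:hard}
The uniform Membership Problem is coNP-hard in $A(P_4)$, and hence in every finitely generated group which contains $A(P_4)$.
\end{theorem}

The proof of Theorem \ref{mainthm} has four main ingredients:
\begin{enumerate}
\item The folding algorithm of Kapovich--Weidmann--Miasnikov \cite{KWM05}, applied as in \cite{FW16}. We run it once, before $z$ is read.
\item A fast computation of reduced forms in the graph of groups given by the prime and JSJ decompositions.
\item Virtual retractions which respect cusps. These rest on the work of Agol \cite{Ag04,Ag13}, Calegari--Gabai \cite{CG06} and Wise \cite{Wi21}, and they turn each passage through a JSJ component into partial affine maps of $\Z^2$.
\item A fast method for iterating partial affine maps.
\end{enumerate}

Section \ref{section:earlier} reviews what is known about running times, and Section \ref{section:mainthm} restates the main theorem and explains the main difficulty. Section \ref{section:prelims} contains the algorithms which do not involve 3-manifolds. We prove Theorem \ref{mainthm} in Section \ref{section:proof} and Theorem \ref{thm:hard} in Section \ref{section:hard}. Section \ref{section:questions} lists some questions which remain open.

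\subsection*{Conventions.}
Manifolds are connected, and 3-manifolds are compact. Time is measured on a multi-tape Turing machine. Integers are written in binary, and the size of an object is its number of bits. In estimates, lengths, sizes and logarithms are taken to be at least $1$. Multiplication and division with remainder of $n$-bit integers take time $O(n\log n)$, by Harvey--van der Hoeven \cite{HH21}.

\section{Running times for the Word Problem and the Membership Problem}\label{section:earlier}

We begin with a well-known method for the Word Problem in linear groups; compare Olshanskii--Shpilrain \cite{OS22}. Let $\KK=\Q(\theta)$ be a number field, with $\theta$ an algebraic integer. We represent elements of $\PGL_d(\KK)$ by matrices over $\Z[\theta]$, and we never cancel common factors.

\begin{lemma}\label{lem:matrix}
Fix a homomorphism from a finitely generated group to $\PGL_d(\KK)$. From a word of length $n$ one can compute a matrix of size $O(n)$ for its image in time $O(n\log^2n)$.
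\end{lemma}

\begin{proof}
The largest bit length of an integer coordinate of a matrix is subadditive under products, up to an additive constant. Multiply the matrices of the letters along a balanced binary tree. There are $O(\log n)$ levels, and each costs $O(n\log n)$.
\end{proof}

Sisto and Zbinden \cite{SZ24} solve the Word Problem in time $O(n\log^2n)$ for closed, orientable, prime 3-manifolds, and they lose a further logarithm in passing to connected sums. They also include a proof of the well-known fact that membership in a quasiconvex subgroup of a hyperbolic group can be decided in linear time.

General subgroups of 3-manifold groups are far from quasiconvex. Nguyen and Sun \cite{NS20} showed that their distortion is linear, quadratic, exponential or doubly exponential. An exhaustive search therefore decides membership in a fixed subgroup in triply exponential time. On the other hand, for an exponentially distorted subgroup, no algorithm which writes $z$ out as a word in $w_1,\dots,w_k$ can run in polynomial time. Some closely related problems are not solvable at all: Kazachkov \cite[Theorem 1.4]{Ka26} recently found two finitely generated subgroups of $A(P_4)$ whose product has undecidable membership.

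\section{The statement of the main theorem}\label{section:mainthm}

We distinguish between \emph{fixed data}, such as presentations and generators of subgroups, and the \emph{variable input}. All implied constants may depend on the fixed data. A procedure is \emph{fast} if it takes time $O(n\log^2n)$ on a variable input of size $n$. A computation which involves only fixed data is a \emph{precomputation}. We require only that it terminates.

\begin{theorem}\label{thm:mp}
From a finite presentation of a 3-manifold group $\pi$ and a finite generating set of a subgroup $H$ one can precompute a fast procedure which decides membership in $H$.
\end{theorem}

The procedures which we construct differ only in finitely many precomputed tables, and they use a number of tapes which is independent of the fixed data. Theorem \ref{mainthm} thus follows, with the time for the precomputation absorbed in $C$.

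The next example shows what such a procedure has to be able to do. It is built from cylinders of the kind used in \cite[Section 4]{Ka26}.

\begin{example}\label{ex:radix}
In $A(P_4)$ let
\[ H=\langle\, bc^{-1},\ db^2c^{-1}d^{-1},\ d^{-1}b^3c^{-1}d,\ da,\ d^{-1}a^{-1}\rangle. \]
For $x\in\Z$ we have $Hb^xda=Hdc^xa=Hdb^{2x}a=Hb^{2x}$, and likewise $Hb^xd^{-1}a^{-1}=Hb^{3x}$. The cosets $Hb^x$ are distinct. Indeed, $H$ fixes $(1,0)$ under the following right action on $\{1,2,3\}\times\Z$. The generators $b$ and $c$ send $(j,t)$ to $(j,t+1)$ and $(j,t+j)$, the generator $a$ lowers $j$ by one modulo $3$, and $d$ is the product of the cycles $(1,t)\mapsto(2,2t)\mapsto(3,3t)\mapsto(1,t)$.

Now put $u=\prod_i(da\,b^{\varepsilon_i})$ and $v=\prod_i(d^{-1}a^{-1}b^{\delta_i})$. Then $uv^{-1}\in H$ if and only if the binary numeral $\varepsilon_1\varepsilon_2\dots$ and the ternary numeral $\delta_1\delta_2\dots$ denote the same integer. Any improvement of Theorem \ref{mainthm} would therefore also apply to the comparison of such numerals, for which the usual recursive radix conversion takes time $O(n\log^2n)$.
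\end{example}

In general we lift the loop $z$ to the cover corresponding to $H$. Whenever the lift crosses the preimage of a JSJ torus, its position is described by a vector in $\Z^2$. There can be about $n$ of these vectors, each with about $n$ bits, so we cannot afford to write them all down. Yet they determine where the lift goes next. The key idea is to find the route of the lift from congruences alone, and to verify afterwards, by linear algebra, that the lift really follows this route.

\section{Preliminary results}\label{section:prelims}

\subsection{Finite-index subgroups}

We freely use the basic algorithms of \cite[Section 4.1]{FW16} in precomputations. They enumerate the finite-index subgroups of a finitely presented group, together with presentations and coset representatives. They find a retraction if there is one, and they certify that a finitely generated subgroup is normal with quotient $\Z$ if this is so.

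If $K$ is a fixed finite-index subgroup, then by following a word in the Schreier graph of $K$ we can decide in linear time whether it lies in $K$. If it does, we obtain a word of linear length in the generators of $K$.

\begin{lemma}\label{lem:virtual}
Let $\pi_0\subset\pi$ have finite index, let $\iota\colon\pi_0\to\Gamma$ be an explicit embedding, and let $H\subset\pi$ be finitely generated. Then one can precompute generators for $\iota(H\cap\pi_0)$, and a fast membership test for this subgroup of $\Gamma$ gives one for $H$.
\end{lemma}

\begin{proof}
The action of $H$ on the cosets of $\pi_0$ gives generators for $H_0=H\cap\pi_0$ and left coset representatives $h_j$ for $H_0$ in $H$. We have $z\in H$ if and only if, for some $j$, the word $h_j^{-1}z$ lies in $\pi_0$ and its image under $\iota$ lies in $\iota(H_0)$. All rewriting takes linear time.
\end{proof}

\subsection{Iterating partial affine maps}

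Fix a finite set of \emph{states} and a finite list of homomorphisms $\Psi\colon\Lambda\to\Z^2$, each defined on a subgroup $\Lambda\subset\Z^2$. We need three definitions.
\begin{enumerate}
\item A \emph{configuration} is a pair $(s,x)$, where $s$ is a state and $x\in\Z^2$.
\item A \emph{rule} consists of a source state $s$, a target state $s'$, a homomorphism $\Psi\colon\Lambda\to\Z^2$ from the list, and vectors $p,q\in\Z^2$. Its \emph{domain} is $p+\Lambda$. For $x$ in the domain it sends $(s,x)$ to $(s',q+\Psi(x-p))$.
\item An \emph{instruction} is a list of at most a fixed number of rules, such that rules with the same source have disjoint domains. It defines a partial map on configurations.
\end{enumerate}

\begin{proposition}\label{prop:iterate}
One can precompute a fast procedure which, given a state $s$ and a sequence of instructions, decides whether their composite is defined at $(s,0)$.
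\end{proposition}

The recursion in the proof is modelled on fast gcd algorithms, in particular on that of Stehl\'e--Zimmermann \cite{StZ04}.

\begin{proof}
Choose $m\geq2$ with two properties. First, each $\Psi$ on the list is the restriction of a matrix over $\frac1m\Z$, which we also denote by $\Psi$. Second, $m$ annihilates the torsion of $\Z^2/(\Lambda+\Lambda')$ for all $\Lambda,\Lambda'$ on the list, including $\Lambda=\Lambda'$.

Consider an instruction of size $\ell$. If two of its domains $p+\Lambda$ and $p'+\Lambda'$ are disjoint, then $p-p'$ is a non-zero element of $\Z^2/(\Lambda+\Lambda')$ whose coordinates have $O(\ell)$ bits. It is therefore not divisible by $m^{c\ell}$, where $c\geq1$ is an integer which we can precompute. We \emph{relax} the instruction by enlarging each domain to
\[ p+\Lambda+m^{c\ell}\Z^2. \]
Disjoint domains remain disjoint, and the formula $q+\Psi(x-p)$ takes integer values on the enlarged domain.

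A point $x$ of the enlarged domain lies in $p+\Lambda$ if and only if $x-p\in\Q\Lambda$. Indeed, if $x-p=\lambda+m^{c\ell}w$ lies in $\Q\Lambda$, with $\lambda\in\Lambda$, then $w$ is torsion modulo $\Lambda$, so $mw\in\Lambda$. The condition $x-p\in\Q\Lambda$ amounts to at most two affine equations with integer coefficients of size $O(\ell)$. We call them the \emph{tests} of the rule. Thus the original composite is defined at a configuration if and only if the relaxed composite is defined there and all tests met along the way are satisfied.

For a block $I$ of consecutive instructions, let $|I|$ be their number, let $\ell(I)$ be their total size, and put $\kappa(I)=c\,\ell(I)$. Suppose that $x\equiv x'$ modulo $m^\kappa$ with $\kappa\geq c\ell$. Then a relaxed instruction of size $\ell$ applies the same rule, or no rule, to both $(s,x)$ and $(s,x')$, and the images are congruent modulo $m^{\kappa-1}$. It follows that the relaxed rules used along $I$ depend only on the initial state and on the initial vector modulo $m^{\kappa(I)}$.

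We now describe a recursive procedure. It receives $I$, a state and a vector $x$ reduced modulo $m^{\kappa(I)}$. It either reports that the relaxed composite is undefined, or it returns:
\begin{enumerate}
\item the final state;
\item the composite $\Phi_I$ of the affine maps used, written as an integral affine map divided by $m^{|I|}$;
\item at most three affine equations in the initial vector which are together equivalent to all the tests along $I$. Each of them is a single test, pulled back by $\Phi_J$ for an initial segment $J$ of $I$ and multiplied by $m^{|J|}$.
\end{enumerate}
The description in (2) and (3) shows that the output has size $O(\ell(I))$.

If $|I|=1$, this takes a bounded number of arithmetic operations. Otherwise split $I$ into blocks $I_1,I_2$ with $|I_1|=\lfloor|I|/2\rfloor$. Call the procedure on $I_1$ with $x$ modulo $m^{\kappa(I_1)}$. If it succeeds, then $\Phi_{I_1}(x)$ is an integer vector. Its class modulo $m^{\kappa(I_2)}$ depends only on the class of $x$, because $\kappa(I)-|I_1|\geq\kappa(I_2)$. Call the procedure on $I_2$ with this class and the state just returned. If this also succeeds, compose the two maps and pull the equations for $I_2$ back by $\Phi_{I_1}$. We now have at most six equations. Regard them as vectors in $\Q^3$ and keep a maximal linearly independent subset, found by evaluating minors.

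Apart from the two calls, this uses a bounded number of arithmetic operations on integers of size $O(\ell(I))$, and a bounded number of powers of $m$ of that size. The cost is $O(\ell(I)\log\ell(I))$. For an input of size $n$ the recursion has depth $O(\log n)$, and each level costs $O(n\log n)$. We run it on the whole sequence with $x=0$, and we check whether $0$ satisfies the equations returned.
\end{proof}

\section{A fast solution to the Membership Problem}\label{section:proof}

\subsection{The reduction to good 3-manifolds}\label{section:good}

We call a closed, orientable 3-manifold \emph{good} if each of its prime summands is one of the following:
\begin{enumerate}
\item $S^3$, $S^1\times S^2$, a hyperbolic manifold, a torus bundle, or a circle bundle over an orientable surface of genus at least two;
\item a non-geometric manifold, each of whose JSJ components is either hyperbolic or a product $\Sigma\times S^1$ with $\chi(\Sigma)<0$.
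\end{enumerate}
Finite covers of good manifolds are good. It is a standard consequence of the Geometrization Theorem that every closed, orientable, prime 3-manifold has a good finite cover, which can be taken to be regular; see \cite{AFW15} and \cite[Section 2]{KL98}. A connected sum then has a good finite cover as well, given by the kernel of the map to the direct product of the deck groups chosen for the summands.

Let $W$ be good. Its prime and JSJ decompositions express $\Gamma=\pi_1(W)$ as the fundamental group of a finite graph of groups $\GG$. Each edge group $G_e$ is trivial or $\Z^2$. Each vertex group $V$ is of one of three types, and we equip it with a faithful matrix representation as follows.
\begin{enumerate}
\item[(H)] $V$ is a torsion-free lattice in $\PSL_2(\CC)$, given as a subgroup of $\PGL_2(\KK)$ for a number field $\KK\subset\CC$.
\item[(S)] $V$ has infinite cyclic centre $\langle\zeta\rangle$, and $\ol V=V/\langle\zeta\rangle$ is a torsion-free lattice in $\PSL_2(\R)$, again given over a number field. We represent an element by its matrix in $\ol V$ together with its image under a homomorphism $\sigma$ to an integral matrix group which is injective on $\langle\zeta\rangle$. If $\ol V$ has cusps, then $V=\ol V\times\Z$ and $\sigma$ is the projection to $\Z$. Otherwise $V$ is defined by a relation $\prod_i[a_i,b_i]=\zeta^\eta$. Then $\sigma$ sends $a_1,b_1,\zeta$ to the $3\times3$ matrices $I+\eta E_{12}$, $I+E_{23}$, $I+E_{13}$, and it kills the other generators.
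\item[(T)] $V$ is trivial, or $V=\Z^2\rtimes\Z$. In the latter case we represent an element by its affine action on $\Z^2$ and its image in $\Z$.
\end{enumerate}
A \emph{boundary subgroup} of $V$ is a conjugate of an incident non-trivial edge group. These subgroups occur only in types (H) and (S), where they are exactly the stabilizers in $V$ of the parabolic fixed points.

\begin{lemma}\label{lem:good}
From a finite presentation of a 3-manifold group $\pi$ one can precompute a finite-index subgroup $\pi_0$, a good manifold $W$ with all the above data, and an embedding $\pi_0\to\pi_1(W)$.
\end{lemma}

\begin{proof}
Good manifolds with these data can be enumerated. For the hyperbolic pieces we use Kuperberg's algorithm \cite[Section 5]{Ku19}, which recognizes closed and cusped hyperbolic 3-manifolds and computes their hyperbolic structures in algebraic numbers. The groups $\ol V$ can be taken to be finite-index subgroups of $\PSL_2(\Z)$ or of one fixed genus two surface group with algebraic entries. We then list all closed, orientable gluings of pieces which do not match the fibres of adjacent products, and all connected sums.

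As in \cite[Section 5.2]{FW16}, pass to the orientable cover and double along the boundary, if there is any. This gives a finite-index subgroup $\pi'\subset\pi$ and a retraction $\rho\colon\Gamma_1\to\pi'$, where $\Gamma_1$ is the group of a closed, orientable 3-manifold. Let $\Gamma_2\subset\Gamma_1$ correspond to a good finite cover, and put $\pi_0=\pi'\cap\Gamma_2$. Then $\Gamma_2\cap\rho^{-1}(\pi_0)$ also corresponds to a good finite cover, and it retracts onto $\pi_0$. A search for $\pi_0$, $W$ and a homomorphism $\pi_0\to\pi_1(W)$ with a left inverse therefore terminates.
\end{proof}

By Lemmas \ref{lem:virtual} and \ref{lem:good}, it suffices to prove Theorem \ref{thm:mp} for $\Gamma=\pi_1(W)$, with $\GG$ and the representations as part of the fixed data.

\subsection{Computing reduced paths}

For an oriented edge $e$ we write $i_e\colon G_e\to G_{i(e)}$ and $t_e\colon G_e\to G_{t(e)}$ for the two inclusions, and $\bar e$ for the opposite edge. A \emph{path} is a word
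\[ g_0e_1g_1\cdots e_hg_h, \]
where $e_1,\dots,e_h$ are consecutive edges and the \emph{syllables} $g_j$ are words in the appropriate vertex groups. Paths are equal if they agree modulo the relations of the vertex groups and the relations $\bar e=e^{-1}$ and $i_e(x)e=e\,t_e(x)$. The group $\Gamma$ consists of the loops at a base vertex $v_0$. A path is \emph{reduced} if it has no subword $eg\bar e$ with $g$ a syllable in $t_e(G_e)$. We will use two facts.

\smallskip
\noindent(A) \emph{If a path of length $\ell$ is equal to $i_e(x)$, then the coordinates of $x$ have absolute value $O(\ell)$.}

Indeed, by Kapovich--Leeb \cite[Theorem 1.1]{KL98}, the universal cover of a non-geometric prime summand is bilipschitz to that of a non-positively curved closed 3-manifold, by a map which preserves the JSJ decomposition. By the Flat Torus Theorem the JSJ tori are thus undistorted in the group of the summand, and this group is a retract of $\Gamma$.

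\smallskip
\noindent(B) \emph{An element of a fixed boundary subgroup with coordinates of size $s$ has a matrix of size $O(s)$. Conversely, given a matrix of size $s$ for an element of $V$, one can decide whether the element is trivial and whether it lies in a fixed boundary subgroup, and in the latter case find its coordinates. All of this takes time $O(s\log s)$.}

To see this, move the parabolic fixed point to $\infty$ by a fixed change of coordinates. The boundary subgroup then consists of the elements whose $2\times2$ matrix is upper triangular. They act by translations, which depend linearly on the coordinates. In type (S) the remaining coordinate is given by $\sigma$. So a bounded number of arithmetic operations suffices.

\smallskip
The next proof is by divide and conquer. Such an approach to the Word Problem is mentioned in \cite{SZ24}, where it is attributed to Schleimer.

\begin{proposition}\label{prop:reduce}
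There is a fast procedure which turns a path of length $n$ into an equal reduced path of length $O(n)$.
\end{proposition}

\begin{proof}
For a subword $u$ of the input we compute a reduced path equal to $u$, of the following form. It arises from $u$ by replacing some disjoint subwords, each equal to an element $i_e(x)$, by single letters which record $e$ and the coordinates of $x$ in binary. With each syllable we store the product of the matrices of its letters. By (A) and (B), a letter which replaces a subword of length $\ell$ has size $O(\log\ell)$, and so has its matrix. Hence all the data stored for $u$ have total size $O(|u|)$.

Cut $u$ into two halves and treat them recursively. Concatenate the results and multiply the two matrices at the junction. Only the syllable $g$ at the junction can prevent the path from being reduced, and we test this using (B). If we find a subword $eg\bar e$ with $g=t_e(x)$, we replace it by the letter $i_e(x)$. This letter and the two neighbouring syllables form the new syllable at the junction. We compute its matrix as a product of three matrices and repeat.

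Each syllable of the two halves takes part in at most one round, and the new letter in each round has size $O(\log n)$. So the merge costs $O(|u|\log n)$, plus $O(\log^2n)$ for each cancellation. The recursion has depth $O(\log n)$. There are at most $n$ cancellations in the whole computation, since each removes two edges. The total time is thus $O(n\log^2n)$.

Finally we expand the binary letters into words. They replace disjoint subwords of the input, so by (A) the result has length $O(n)$.
\end{proof}

\subsection{Retractions which respect cusps}

The following theorem combines tameness \cite{Ag04,CG06}, Canary's covering theorem \cite{Ca96} and consequences of virtual specialness \cite{Ag13,Wi21}. In dimension two it comes from Scott \cite{Sc78}. See \cite[Section 5.4]{FW16} and \cite{AFW15} for full references.

\begin{theorem}\label{thm:dichotomy}
Let $V$ be a torsion-free lattice in $\PSL_2(\CC)$ or $\PSL_2(\R)$, and let $B\subset V$ be finitely generated. Then one of the following holds:
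\begin{enumerate}
\item[(a)] $B$ is geometrically finite and is a retract of a finite-index subgroup of $V$;
\item[(b)] $V$ is a lattice in $\PSL_2(\CC)$, and $B$ is the kernel of an epimorphism from a finite-index subgroup of $V$ onto $\Z$.
\end{enumerate}
\end{theorem}

In case (b), $B$ is the group of a fibre surface of a hyperbolic 3-manifold, so it does not contain $\Z^2$. We need the following refinement of case (a).

\begin{lemma}\label{lem:retract}
Let $B$ be as in case (a). Let each of $P$ and $Q$ be trivial or a maximal parabolic subgroup of $V$. Then there are a finite-index subgroup $K\subset V$ containing $B$ and a retraction $r\colon K\to B$ such that
\[ r(K\cap P)\subset P\quad\text{and}\quad r(K\cap Q)\subset Q. \]
\end{lemma}

\begin{proof}
If $B\cap P\neq1$, then every retraction satisfies the condition on $P$, since $r(K\cap P)$ centralizes $B\cap P$ and the centralizer of this group is $P$. (Centralizers are used in this way in \cite[Section 5.5]{FW16}.) The same holds for $Q$. If $P$ and $Q$ are conjugate under $B$, the two conditions are equivalent. So it suffices to treat one or two maximal parabolic subgroups $P_i$ which meet $B$ trivially and whose fixed points $\xi_i$ lie in distinct $B$-orbits.

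By Beardon--Maskit \cite{BM74}, every limit point of $B$ is either conical or fixed by a parabolic element of $B$, and a parabolic fixed point of the discrete group $V$ is not conical. Hence each $\xi_i$ lies in the domain of discontinuity of $B$ in the Riemann sphere, on which $B$ acts freely. Choose open discs $U_i\ni\xi_i$ so small that the discs $bU_i$ are disjoint for distinct pairs $(b,i)$. Choose finite-index subgroups $P_i'\subset P_i$ whose non-trivial elements map the complement of $U_i$ into $U_i$.

We now use Klein's ping-pong argument. Let $B'$ be generated by $B$ and the $P_i'$, and let $N$ be the normal subgroup of $B'$ generated by the groups $bP_i'b^{-1}$ with $b\in B$. A point $w\in\partial U_1$ lies in none of the discs $bU_i$. A non-trivial element of $N$ is a product of non-trivial elements of the groups $bP_i'b^{-1}$ in which consecutive pairs $(b,i)$ differ, so it moves $w$ into one of the discs. No element of $B$ does this. Thus $B'=N\rtimes B$, and we obtain a retraction $B'\to B$ which kills each $P_i'$.

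The group $B'$ is finitely generated, and in dimension three it contains $\Z^2$. By Theorem \ref{thm:dichotomy} it is a retract of a finite-index subgroup $K$. Let $r$ be the composite $K\to B'\to B$. Then $r(K\cap P_i)$ is finite, and hence trivial.
\end{proof}

\subsection{Crossing a vertex group}

Let $V$ be a vertex group of $\GG$ and let $B\subset V$ be finitely generated. Let each of $P$ and $Q$ be trivial or a boundary subgroup. We call $g\in V$ \emph{admissible} unless $P=gQg^{-1}\neq1$, and we put
\[ S(g)=\{(x,y)\in P\times Q \ :\ xgy^{-1}\in B\}. \]
The groups $B\cap P$ and $B\cap Q$ can be precomputed by \cite[Section 5.5]{FW16}.

\begin{proposition}\label{prop:local}
From $V,B,P,Q$ one can precompute a subgroup $L\subset P\times Q$ and a fast procedure with the following property. Given an admissible word $g$ of length $\ell$, it returns $O(1)$ elements of $P\times Q$, with coordinates of size $O(\ell)$, whose $L$-cosets have union $S(g)$.
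\end{proposition}

\begin{proof}
We begin with a general remark. Let $K\supset B$ have finite index in $V$, and put $S_K(g)=S(g)\cap(K\times K)$. This set is empty unless $g\in K$. Let $x_0$ and $y_0$ run through coset representatives for $K\cap P$ in $P$ and for $K\cap Q$ in $Q$. Then $x_0gy_0^{-1}$ is admissible, we have $S(g)=(x_0,y_0)S(x_0gy_0^{-1})$, and
\[ S(g)=\bigcup_{x_0,y_0}(x_0,y_0)\,S_K(x_0gy_0^{-1}). \]
So it suffices, for admissible $g\in K$, to find $O(1)$ cosets of $L$ which lie in $S(g)$ and cover $S_K(g)$.

\smallskip
\emph{Type (H).} We search simultaneously for a retraction $r\colon K\to B$ as in Lemma \ref{lem:retract}, and for an epimorphism $\chi\colon K\to\Z$ with kernel $B$. The conditions on $r$ can be checked on matrices. By Theorem \ref{thm:dichotomy} and Lemma \ref{lem:retract}, one of the searches succeeds.

Suppose that we find $\chi$. For $g\in K$, the set $S_K(g)$ is defined in $(K\cap P)\times(K\cap Q)$ by the equation $\chi(y)-\chi(x)=\chi(g)$. We let $L$ be the group of solutions of the homogeneous equation. Since the left-hand side is fixed, a particular solution is found fast if there is one.

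Suppose that we find $r$. Put $L=(B\cap P)\times(B\cap Q)$, so that $S(g)$ is a union of $L$-cosets. For admissible $g\in K$ consider the equation
\begin{equation}\label{eq:retract}
x'g\,y'^{-1}=r(g),\qquad (x',y')\in P\times Q.
\end{equation}
It has at most one solution, because $P\cap gQg^{-1}=1$, and a solution lies in $S(g)$. Now let $(x,y)\in S_K(g)$. Applying $r$ gives
\[ xgy^{-1}=r(x)\,r(g)\,r(y)^{-1}, \]
and $(r(x),r(y))\in L$ by the choice of $r$. Hence $(r(x)^{-1}x,\ r(y)^{-1}y)$ solves \eqref{eq:retract}. This shows that $S_K(g)$ is empty if \eqref{eq:retract} has no solution, and that otherwise it lies in the $L$-coset of the solution.

It remains to solve \eqref{eq:retract}. We obtain a word of length $O(\ell)$ for $r(g)$ in linear time, and matrices for $g$ and $r(g)$ from Lemma \ref{lem:matrix}. If $Q=1$, we test whether $r(g)g^{-1}\in P$. If $P=1$, we test whether $r(g)^{-1}g\in Q$. Otherwise normalize so that $P$ fixes $\infty$, and let $\xi$ be the fixed point of $Q$. By admissibility $g\xi\neq\infty$, and $x'$ must carry $g\xi$ to $r(g)\xi$. So we check that $r(g)\xi\ne\infty$ and that the translation $x'$ by $r(g)\xi-g\xi$ lies in $P$. We then test whether $y'=r(g)^{-1}x'g$ lies in $Q$. As in (B), this takes a bounded number of arithmetic operations on integers of size $O(\ell)$.

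The argument with $r$ applies equally to a torsion-free lattice in $\PSL_2(\R)$ and its maximal parabolic subgroups. Note that each representative $(x,y)$ which it returns comes with a word of length $O(\ell)$ for $xgy^{-1}$ in the generators of $B$.

\smallskip
\emph{Type (S).} We denote images in $\ol V$ by bars. The element $\bar g$ is admissible, and we apply the previous case to $\ol V,\ol B,\ol P,\ol Q$. Since $\ol B$ is an explicit retract of a finitely presented group, we can precompute a finite presentation of $\ol B$ on the given generators. Evaluating its relators in $B$ gives generators for $B\cap\langle\zeta\rangle$.

Let $L$ be generated by $(B\cap P)\times(B\cap Q)$ and, if both $P$ and $Q$ are non-trivial, by $(\zeta,\zeta)$. Then $S(g)$ is a union of $L$-cosets. Boundary subgroups contain $\zeta$, so $L$ maps onto $(\ol B\cap\ol P)\times(\ol B\cap\ol Q)$. Hence each $L$-coset in $S(g)$ contains a lift of one of the representatives $(\bar x,\bar y)$ found for $S(\bar g)$.

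Given such a representative, let $(x,y)\in P\times Q$ be the lift with $\sigma(x)$ and $\sigma(y)$ trivial. Lifting the word for $\bar x\bar g\bar y^{-1}$ gives a word $b$ of length $O(\ell)$ in the generators of $B$. We have $xgy^{-1}=b\zeta^\nu$, and we read off $\nu$ from $\sigma(b^{-1}g)$. The lifts which lie in $S(g)$ are the pairs $(x\zeta^i,y\zeta^j)$ with
\[ \zeta^{\,i-j+\nu}\in B, \]
where $i=0$ if $P=1$ and $j=0$ if $Q=1$. They all lie in one $L$-coset. If $P\neq1$ or $Q\neq1$, we return one with $i-j+\nu=0$. If $P=Q=1$, we test whether $\zeta^\nu\in B\cap\langle\zeta\rangle$.

\smallskip
\emph{Type (T).} Here $P=Q=1$, so we only have to decide whether $g\in B$. We may assume that $V=\Z^2\rtimes\Z$, with projection $\epsilon\colon V\to\Z$. Precompute $\tau\in B$ such that $\epsilon(\tau)$ generates $\epsilon(B)$, taking $\tau=1$ if $\epsilon(B)=0$. To precompute $B\cap\Z^2$, multiply the generators of $B$ by powers of $\tau$ so that they lie in $\Z^2$, and add conjugates under $\tau^{\pm1}$ until the subgroup they generate stabilizes. If $\epsilon(g)\notin\epsilon(B)$, then $g\notin B$. Otherwise $\epsilon(g)=j\epsilon(\tau)$ with $|j|=O(\ell)$. We compute the vector $g\tau^{-j}\in\Z^2$ by Lemma \ref{lem:matrix} and test whether it lies in $B\cap\Z^2$.
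\end{proof}

\subsection{The proof of the main theorem}

Let $H\subset\Gamma$ be finitely generated. For a vertex $v$, let $Y_v$ be the set of cosets $H\gamma$, where $\gamma$ is a path from $v_0$ to $v$. Paths act on these sets on the right. With $o=H\in Y_{v_0}$, we have $z\in H$ if and only if $oz=o$.

\begin{theorem}[Kapovich--Weidmann--Miasnikov, Friedl--Wilton]\label{thm:fold}
One can precompute finite sets $F_e\subset Y_{i(e)}$, one for each oriented edge $e$, with the following properties:
\begin{enumerate}
\item The points of $F_e$ lie in distinct orbits of $i_e(G_e)$.
\item If a reduced loop $g_0e_1\cdots e_hg_h$ lies in $H$, then
\[ o\,g_0e_1\cdots e_{j-1}g_{j-1}\in F_{e_j}\,i_{e_j}(G_{e_j})\qquad\text{for } 1\leq j\leq h. \]
\end{enumerate}
For the finitely many points $o$, $f$ and $fe$ with $f\in F_e$, one can also precompute finite generating sets of their stabilizers in the vertex groups, decide which of them lie in a common orbit of a vertex group, and find elements carrying one to another.
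\end{theorem}

This restates the output of the folding algorithm of \cite[Sections 4 and 5]{KWM05}. The folded graph is the finite quotient by $H$ of an invariant subtree of the Bass--Serre tree which contains the base vertex. Its vertices and edges are orbits of vertex groups and edge groups, and its labels are the data listed above. Property (2) holds because a reduced loop in $H$ traces a geodesic between two vertices of the subtree. The algorithm requires $\GG$ to be `benign'. At the torus edges this is verified in \cite[Section 5]{FW16}. At a trivial edge group it asks only for a solution to the uniform Membership Problem in the vertex group, which \cite{FW16} also provides.

\begin{proof}[Proof of Theorem \ref{thm:mp}]
By Section \ref{section:good} we may work in $\Gamma$. Given a word $z$ of length $n$, we use Proposition \ref{prop:reduce} to write it as a reduced loop $g_0e_1\cdots e_hg_h$ of length $O(n)$. We add two formal edges $e_0$ and $e_{h+1}$. They act as the identity, their edge groups are trivial, and $F_{e_0}=F_{e_{h+1}}=\{o\}$.

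We identify each edge group with $\Z^2$ or with $\{0\}\subset\Z^2$. The states will be the pairs $(e,f)$ with $f\in F_e$. For $x\in G_e$, the configuration $((e,f),x)$ stands for the point $f\,i_e(x)$.

Fix $j$ with $0\leq j\leq h$, and write $e=e_j$ and $e'=e_{j+1}$. For $f\in F_e$ and $f'\in F_{e'}$ consider the equation
\begin{equation}\label{eq:step}
f\,i_e(x)\,e\,g_j=f'\,i_{e'}(y),\qquad (x,y)\in G_e\times G_{e'}.
\end{equation}
It has no solutions unless $f'=fe\,u$ for some $u\in V=G_{t(e)}$. In that case we have precomputed such a $u$, and also the stabilizer $B$ of $fe$. Equation \eqref{eq:step} then says that
\[ t_e(x)\cdot g_ju^{-1}\cdot\big(u\,i_{e'}(y)\,u^{-1}\big)^{-1}\in B. \]
Its solution set is thus $S(g_ju^{-1})$, for $P=t_e(G_e)$ and $Q=u\,i_{e'}(G_{e'})u^{-1}$. Only finitely many tuples $(V,B,P,Q)$ arise in this way, independently of $z$.

The element $g_ju^{-1}$ is admissible. Otherwise $t_e(G_e)=g_j\,i_{e'}(G_{e'})g_j^{-1}\neq1$. The two edge groups then belong to the same cusp, so $e'=\bar e$. Moreover $g_j$ fixes the parabolic point of $t_e(G_e)$, so $g_j\in t_e(G_e)$. This is impossible in a reduced path.

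Proposition \ref{prop:local} now expresses the solution set of \eqref{eq:step}, in additive notation, as a union of $O(1)$ cosets $(p,q)+L$. Let $\Lambda$ be the projection of $L$ to the first factor. Since $\Lambda$ is free abelian, we can precompute a homomorphism $\Psi\colon\Lambda\to G_{e'}$ whose graph lies in $L$. To the coset $(p,q)+L$ we associate the rule
\[ ((e,f),x)\longmapsto((e',f'),\,q+\Psi(x-p)),\qquad x\in p+\Lambda. \]
For fixed $f$ and $f'$ the domains of these rules are equal or disjoint, and we keep one rule for each domain. For fixed $f$ and distinct $f'$ the domains are disjoint by Theorem \ref{thm:fold}(1). So the rules for all $f$ and $f'$ form an instruction $I_j$. Suppose that a configuration $((e,f),x)$ stands for a point $\omega$. By construction, $I_j$ is defined at it if and only if $\omega eg_j\in F_{e'}\,i_{e'}(G_{e'})$, and its image then stands for $\omega eg_j$.

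If the composite of $I_0,\dots,I_h$ is defined at $((e_0,o),0)$, then $oz\in F_{e_{h+1}}=\{o\}$, so $z\in H$. Conversely, if $z\in H$, then the composite is defined there by Theorem \ref{thm:fold}(2).

The instruction $I_j$ has size $O(|g_j|)$ and is computed in time $O(|g_j|\log^2|g_j|)$. The whole sequence therefore has size $O(n)$ and is computed in time $O(n\log^2n)$. Proposition \ref{prop:iterate} completes the proof.
\end{proof}

\section{The uniform Membership Problem is hard}\label{section:hard}

\subsection{Divisibility of succinctly given integers}

A \emph{program} describes a sequence of positive integers $x_1,\dots,x_s$. Each $x_k$ is specified either as a constant written in unary, or as $x_i-1$, or as $x_ix_l$, where $i,l<k$. The following lemma is essentially due to Plaisted \cite{Pl78}. We include a short proof.

\begin{lemma}\label{lem:plaisted}
From a formula in 3-conjunctive normal form one can compute, in polynomial time, a program and indices $\alpha,\beta$ such that $x_\alpha$ divides $x_\beta$ if and only if the formula is unsatisfiable.
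\end{lemma}

\begin{proof}
Let the variables be $y_1,\dots,y_r\in\{0,1\}$, where we may assume that $r\geq2$. Let $f(y)$ be the number of clauses violated by $y$, minus one. The formula is unsatisfiable if and only if $f\geq0$ everywhere. Expanding each clause and using $y_t^2=y_t$, we write
\[ f(y)=\sum_\nu\varepsilon_\nu\prod_{t\in T_\nu}y_t,\qquad\varepsilon_\nu=\pm1, \]
with at most eight terms for each clause and one further term. Let $p_1,\dots,p_r$ be the first $r$ primes, and put
\[ N=p_1\cdots p_r,\qquad N_\nu=N\Big/\prod_{t\in T_\nu}p_t,\qquad X_\pm=\prod_{\varepsilon_\nu=\pm1}\big(N^{N_\nu}-1\big). \]
Repeated squaring gives a program of polynomial size which contains $x_\alpha=X_-$ and $x_\beta=X_+$.

For a positive divisor $e$ of $N$, put $y(e)_t=0$ if $p_t$ divides $e$ and $y(e)_t=1$ otherwise. This is a bijection between divisors and assignments. Moreover $e$ divides $N_\nu$ if and only if $\prod_{t\in T_\nu}y(e)_t=1$. Denoting the cyclotomic polynomials by $\Phi_e$, we obtain
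\[ X_+/X_-=\prod_{e\mid N}\Phi_e(N)^{f(y(e))}. \]
Each $\Phi_e(N)$ exceeds $1$, since $N\geq6$. These integers are also pairwise coprime: a prime factor of $N^N-1$ does not divide $N$, so the polynomial $T^N-1$ has no repeated root modulo that prime. Hence $X_+/X_-$ is an integer if and only if $f\geq0$ everywhere.
\end{proof}

\subsection{Running a program inside a subgroup}

Theorem \ref{thm:hard} for $A(P_4)$ follows from Lemma \ref{lem:plaisted} and the next proposition. For a group which contains $A(P_4)$, one substitutes fixed words for $a,b,c,d$.

\begin{proposition}\label{prop:program}
From a program and indices $\alpha,\beta$ one can compute, in polynomial time, generators of a subgroup $H\subset A(P_4)$ and a word $z$ such that $z\in H$ if and only if $x_\alpha$ divides $x_\beta$.
\end{proposition}

As in Kazachkov's construction \cite{Ka26}, we use orbits of $\langle b,c\rangle$ which are cylinders, joined along lines by $a$ and $d$. In \cite{Ka26} the slope of each cylinder is written out in the generators. Here the slopes are forced by the other cylinders, and this is what allows us to multiply two computed numbers.

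\begin{proof}
Put $x_0=0$, and let $m$ be the number of multiplications in the program. We build a finite graph $X$ with oriented edges labelled by $a,b,c,d$. For $0\leq i\leq s$ take vertices $v_{j,i}$ with $0\leq j\leq m+1$ and $u_{j,i}$ with $0\leq j\leq m$. We call $j$ the \emph{layer}. Write $o_j=v_{j,0}$, and identify $u_{j,0}$ with $o_j$. Draw an $a$-edge from $v_{j,i}$ to $v_{j+1,i}$ and a $d$-edge from $u_{j,i}$ to $u_{j+1,i}$ whenever these vertices exist. Then complete the layers as follows.
\begin{enumerate}
\item In layer $0$, identify $u_{0,i}$ with $v_{0,i}$ for all $i$, and attach a loop labelled $bc^{-1}$ at $o_0$. For each constant $x_k$ add a path labelled $b^{x_k}$ from $o_0$ to $v_{0,k}$. For each step $x_k=x_i-1$ add a $b$-edge from $v_{0,k}$ to $v_{0,i}$.
\item If the $j$-th multiplication is $x_k=x_ix_l$, add a $c$-edge from $o_j$ to $v_{j,i}$ and identify $u_{j,l}$ with $v_{j,k}$.
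\item In layer $m+1$, add a $c$-edge from $o_{m+1}$ to $v_{m+1,\alpha}$ and a $d$-loop at $o_{m+1}$.
\end{enumerate}
Induction on the second index shows that $X$ is connected. Let $H$ be the group of labels of loops at $o_0$. A spanning tree gives generators for $H$ in polynomial time. Let $\gamma$ be the label of the path in this tree from $o_0$ to $v_{m+1,\beta}$, and put $z=\gamma d\gamma^{-1}$.

Each vertex of $X$ determines a right coset of $H$, which we denote by the same symbol. Thus $z\in H$ if and only if $d$ fixes the coset $v_{m+1,\beta}$. We claim that
\begin{equation}\label{eq:values}
v_{j,k}=o_jb^{x_k}\quad\text{and}\quad u_{j,k}=o_jc^{x_k}\qquad\text{for all $j$ and $k$.}
\end{equation}
For fixed $k$, all of these equalities are equivalent to each other. This is because $a$ commutes with $b$, because $d$ commutes with $c$, and because $o_0b^t=o_0c^t$ for all $t$. We prove one of them by induction on $k$. The case $k=0$ is trivial, and constants and decrements are handled by layer $0$. If $x_k=x_ix_l$ is the $j$-th multiplication, then $o_jc=v_{j,i}=o_jb^{x_i}$. Since $b$ and $c$ commute, we get
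\[ v_{j,k}=u_{j,l}=o_jc^{x_l}=o_jb^{x_ix_l}. \]
This proves \eqref{eq:values}.

Suppose that $x_\beta=tx_\alpha$ for an integer $t$. Since $o_{m+1}c=o_{m+1}b^{x_\alpha}$, we have $v_{m+1,\beta}=o_{m+1}c^t$. The element $d$ fixes $o_{m+1}$ and commutes with $c$, so it fixes this coset. Hence $z\in H$.

For the converse we define a right action of $A(P_4)$ on $\{0,\dots,m+1\}\times\Z$. Put $\lambda_0=1$ and $\lambda_{m+1}=x_\alpha$, and put $\lambda_j=x_i$ if the $j$-th multiplication is $x_k=x_ix_l$. All $\lambda_j$ are positive. Set
\[ (j,t)a=(j+1,t),\qquad (j,t)b=(j,t+1),\qquad (j,t)c=(j,t+\lambda_j), \]
where $j+1$ is taken modulo $m+2$. In the layers $0,\dots,m$, let $d$ act by the cycles
\[ (0,\lambda_0t)\mapsto(1,\lambda_1t)\mapsto\dots\mapsto(m,\lambda_mt)\mapsto(0,\lambda_0t),\qquad t\in\Z, \]
and fix all other points. In layer $m+1$, let $d$ fix the multiples of $x_\alpha$ and agree with $c$ on all other points. These permutations satisfy the three relations of $A(P_4)$.

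The assignment $v_{j,i}\mapsto(j,x_i)$, $u_{j,i}\mapsto(j,\lambda_jx_i)$ respects all identifications, edges and added paths of $X$. Hence $H$ fixes $(0,0)$, and $(0,0)\gamma=(m+1,x_\beta)$. If $x_\alpha$ does not divide $x_\beta$, then $d$ moves this point. So $z$ moves $(0,0)$, and $z\notin H$.
\end{proof}

\section{Open questions}\label{section:questions}

Our proof gives no bound on the constant $C$ in Theorem \ref{mainthm}, since the precomputation consists of open-ended searches. Theorem \ref{thm:hard} limits what can be expected, but it does not determine the complexity of the uniform problem.

\begin{question}
What is the exact complexity of the uniform Membership Problem in $A(P_4)$?
\end{question}

The number of generators in Proposition \ref{prop:program} grows with the length of the program. This leaves room for a statement between our two theorems.

\begin{question}
Fix a 3-manifold group and an integer $k$. Can one decide whether $z\in\langle w_1,\dots,w_k\rangle$ in time polynomial in the total length of $w_1,\dots,w_k$ and $z$?
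\end{question}

Finally, the proof of Theorem \ref{thm:hard} uses the fibres of two adjacent Seifert fibred pieces, and it says nothing about hyperbolic manifolds.

\begin{question}
Is the uniform Membership Problem in the fundamental group of a fixed hyperbolic 3-manifold solvable in polynomial time?
\end{question}

\end{document}
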